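\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate,fullpage,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}
\newcommand{\G}{\mathbf{G}}
\newcommand{\J}{\mathbf{J}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\rr}{\mathsf{r}}
\newcommand{\bb}{\mathsf{b}}
\newcommand{\nn}{\mathsf{n}}

\title{Rainbow triangles without an error term:\\ exact bounds and stability for Gallai colouring templates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Gallai colouring template is a triple of graphs $(G_1,G_2,G_3)$ on $n$ common vertices in which no triangle can be formed by taking one edge from each graph. Falgas-Ravry, Markstr\"om and R\"aty found the possible sizes of the three graphs up to an additive error of order $n$, showing that two families of constructions are asymptotically optimal.

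We prove an exact form of their theorem. Apart from degenerate cases, each of their extremal constructions is optimal to the last edge, and is the only template with its three sizes. We also prove stability, which they had left open, with a linear bound that is uniform over all densities. As an application, we find the exact maximum of $|G_1||G_2||G_3|$ for large $n$, together with the templates attaining it. The proofs are self-contained and use no computer calculation.
\end{abstract}

{\small\textbf{Keywords:} extremal graph theory, rainbow triangles, Gallai colourings, stability}

\section{Introduction}

Mantel's theorem~\cite{Mantel} gives more than the largest density of a triangle-free graph. It gives the exact number of edges, and the extremal graph is unique. By the stability theorem of Erd\H{o}s and Simonovits (see~\cite{Sim}), every nearly extremal graph is moreover close to that one. In this paper we prove statements of these three kinds for the rainbow version of the problem.

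\begin{definition}[Gallai templates]
A \emph{template} on an $n$-set $V$ is a triple $\G=(G_1,G_2,G_3)$ of graphs on $V$, called its colour classes. We write $|G_i|$ for the number of edges of $G_i$, and call $\G$ \emph{ordered} if $|G_1|\ge|G_2|\ge|G_3|$. A \emph{rainbow triangle} is a triangle with edges $e_1\in G_1$, $e_2\in G_2$, $e_3\in G_3$. A template without one is a \emph{Gallai template}. Two templates are \emph{equivalent} if they agree after relabelling the vertices and the colours.
\end{definition}

Keevash, Saks, Sudakov and Verstra\"ete~\cite{KSSV} showed that a Gallai template on $n\ge3$ vertices satisfies
\begin{equation}\label{eq:kssv}
|G_1|+|G_2|+|G_3|\le2\binom n2 .
\end{equation}
(Any three vertices span at most six coloured edges, and one averages.) Diwan and Mubayi~\cite{DM} asked how large the smallest colour class can be. After work of Magnant~\cite{Mag}, this was answered asymptotically by Aharoni, DeVos, Gonz\'alez Hermosillo de la Maza, Montejano and \v{S}\'amal~\cite{ADGMS}, who went on to ask for all triples of densities forcing a rainbow triangle. Frankl~\cite{Frankl} raised the question for the product of the three sizes, and Frankl, Gy\H{o}ri, He, Lv, Salia, Tompkins, Varga and Zhu~\cite{FGH} conjectured its asymptotic answer.

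The last two problems were solved by Falgas-Ravry, Markstr\"om and R\"aty~\cite{FMR}. They used the following families, which extend examples from~\cite{ADGMS} and~\cite{FGH} respectively. Here $S^{(2)}$ is the set of pairs inside $S$, and $(S,T)^{(2)}$ is the set of pairs between $S$ and $T$.

\begin{construction}[$\bF$- and $\bH$-templates]
Let $V=A\sqcup B\sqcup C$, with parts of sizes $a,b,c$. The Gallai templates $\bF(a,b,c)$ and $\bH(a,b,c)$ are given by
\begin{align*}
F_1&=A^{(2)}\cup B^{(2)},& F_2&=A^{(2)}\cup C^{(2)},& F_3&=V^{(2)}\setminus A^{(2)},\\
H_1&=V^{(2)}\setminus(A,B)^{(2)},& H_2&=A^{(2)},& H_3&=(B\cup C)^{(2)}\cup(A,B)^{(2)}.
\end{align*}
\end{construction}

The upper bounds in their main theorem can be stated as follows.

\begin{theorem}[Falgas-Ravry, Markstr\"om and R\"aty]\label{thm:fmr}
There is a constant $K$ with the following property. Let $(\alpha_1,\alpha_2,\alpha_3)$ be the limiting vector of edge densities of a sequence of ordered $\bF$- or $\bH$-templates. Then every $n$-vertex template with $|G_i|\ge\alpha_i\binom n2+Kn$ for all $i$ contains a rainbow triangle.
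\end{theorem}

They show that this determines all forcing triples of densities. The theorem does not say whether the constructions can be improved by linearly many edges, or whether other templates do equally well. Its authors expected a stability version to hold, but did not pursue one. Exact results are known for the sum of the sizes for many forbidden graphs~\cite{KSSV,CKLLS}. For the individual sizes and for their product, we know of nothing sharper than~\cite{FMR}; see also the survey~\cite{SWW}.

\subsection{Results}

The \emph{list} of a pair $uv$ is $L(uv):=\{i: uv\in G_i\}$. The sets $12,13,23$ are called \emph{types}, and a \emph{$t$-edge} is a pair whose list is exactly the type $t$. A pair is \emph{empty}, \emph{bi-chromatic} or \emph{rainbow} if its list has size $0$, at least $2$, or $3$ respectively. We measure a template by its \emph{excesses}
\[
E_{ij}:=|G_i|+|G_j|-\binom n2,\qquad E:=|G_1|+|G_2|+|G_3|-\binom n2 .
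\]

\begin{definition}[Block templates]
A Gallai template is a \emph{block template} if $V$ splits into possibly empty blocks $V_{12},V_{13},V_{23}$ such that all pairs inside $V_t$ are $t$-edges and all other pairs have exactly one colour.
\end{definition}

Thus $\bF(a,b,c)$ has blocks of sizes $a,b,c$, and $\bH(a,b,c)$ has blocks of sizes $a,b+c,0$. Our main result bounds the excesses of a Gallai template as if it were a block template.

\begin{theorem}\label{thm:exact}
There is an absolute constant $K$ such that the following holds. Let $\G$ be an ordered $n$-vertex Gallai template with $E_{13}\ge K$. Put $\epsilon=1$ if $E_{23}=1$, and $\epsilon=0$ otherwise. Then there are integers $a\ge b\ge c\ge0$ with $a+b+c=n$ such that
\begin{equation}\label{eq:exact}
\begin{gathered}
E_{12}\le\binom a2+\epsilon,\qquad E_{13}\le\binom b2+\epsilon,\qquad E_{23}\le\binom c2,\\
E\le\binom a2+\binom b2+\binom c2+\epsilon .
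\end{gathered}
\end{equation}
If $\epsilon=0$, they can be chosen so that either the last inequality is strict or $\G$ is a block template with blocks of sizes $a,b,c$.
\end{theorem}

Applying Theorem~\ref{thm:exact} to large blow-ups and using convexity (Lemma~\ref{lem:convex}) recovers Theorem~\ref{thm:fmr}. Applied directly, it replaces the margin of $Kn$ edges in every colour by a single edge in any one colour.

\begin{corollary}[Exactness and uniqueness]\label{cor:unique}
There is an absolute constant $K$ such that the following holds. Let $\J$ be an ordered template which is either $\bF(a,b,c)$ with $b\ge K$ and $c\ge3$, or $\bH(a,b,c)$ with $b+c\ge K$. If a template $\G$ on the same vertex set has $|G_i|\ge|J_i|$ for all $i$, then either $\G$ contains a rainbow triangle or $\G$ is equivalent to $\J$.
\end{corollary}

The condition $c\ge3$ is the right one. The template $\bF(a,b,0)$ is $\bH(a,b,0)$, and so is covered. The template $\bF(a,b,1)$ is properly contained in $\bF(a,b+1,0)$. In $\bF(a,b,2)$ the pair $C$ can be made rainbow without creating a rainbow triangle, and this example also shows that the term $\epsilon$ in~\eqref{eq:exact} is needed.

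We derive Theorem~\ref{thm:exact} from a stability theorem. Write $u^+:=\max(u,0)$.

\begin{definition}[Width, separated templates]\label{def:width}
Let $z\le y$ be the two smallest of the three numbers $\sqrt{2E_t^+}$, and let $x:=\sqrt{(2E-y^2-z^2)^+}$. The \emph{width} of $\G$ is $\Phi(\G):=x+y+z$.

A vertex is \emph{mixed} if it meets a rainbow edge, or edges of two different types. A template is \emph{separated} if it has no mixed vertex. We write $\kappa(\G)$ for the least number of vertices whose removal leaves a separated template.
\end{definition}

For an ordered template with $E_{13}\ge0$ we have
\begin{equation}\label{eq:x}
x^2=2\min\left(|G_2|,\ \binom n2-|G_3|\right).
\end{equation}
Ordered $\bF$- and $\bH$-templates have width $n-O(1)$, so this one parameter describes both extremal regions of~\cite{FMR}.

\begin{theorem}\label{thm:stab}
There are absolute constants $\eta,K>0$ such that every $n$-vertex Gallai template satisfies
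\[\Phi(\G)\le n-\eta\,\kappa(\G)+K.\]
\end{theorem}

\begin{corollary}[Stability]\label{cor:stab}
For every $\xi>0$ there is $\delta>0$ such that the following holds for large $n$. Let $\J$ be an ordered $\bF$- or $\bH$-template and $\G$ a Gallai template, both on $n$ vertices, with $|G_i|\ge|J_i|-\delta n^2$ for all $i$. Then $\G$ can be made equivalent to $\J$ by changing the lists of at most $\xi n^2$ pairs.
\end{corollary}

Finally, the conjecture of~\cite{FGH} holds with no error term.

\begin{corollary}[The product problem]\label{cor:prod}
For $n$ sufficiently large, every $n$-vertex Gallai template satisfies
\[
|G_1||G_2||G_3|\le\max_{a\in\{0,\dots,n\}}\left(\binom a2+\binom{n-a}2\right)\binom a2\left(\binom n2-\binom a2\right),
\]
with equality if and only if $\G$ is equivalent to $\bH(a,n-a,0)$ for a maximising $a$.
\end{corollary}

\subsection{Further remarks and open problems}

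\noindent\textbf{Sharpness:} take a clique of $12$-edges on $n-2k$ vertices and a disjoint $K_{k,k}$ of rainbow edges, and join them completely in colour $3$. This Gallai template has $\kappa=k$ and $\Phi\ge\sqrt{2E}\ge n-2k-1$. So the linear dependence on $\kappa$ in Theorem~\ref{thm:stab} is best possible. For $k=4$ it has $E_{13}=E_{23}=4$ and $E=\binom{n-8}2+20$, so Theorem~\ref{thm:exact} needs some lower bound on $E_{13}$. We have not computed our constants.

\medskip\noindent\textbf{Between the constructions:} the inequalities~\eqref{eq:exact} are necessary conditions, and we do not claim that they are sufficient. Finding the largest $|G_3|$ for every prescribed pair $(|G_1|,|G_2|)$, including pairs that lie between those of the constructions, remains open.

\medskip\noindent\textbf{More colours:} take disjoint sets $Q,P_2,P_3,P_4$ of sizes $0.7n,0.1n,0.1n,0.1n$. Give the pairs in $Q$ colour $1$, and the pairs in $P_i^{(2)}\cup(P_i,Q)^{(2)}$ colours $1$ and $i$. There is no rainbow triangle, and the densities tend to $(0.94,0.15,0.15,0.15)$. A four-colour block template with these densities would need three blocks of relative size at least $0.3$. Its total density would then be at most $1.34$, whereas here it is $1.39$. So blocks no longer suffice for four colours. Which constructions do?

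\subsection{Notation}

A \emph{weighted template} is a Gallai template with a function $\mu:V\to[0,1]$. Its \emph{mass} is $m:=\mu(V)$. Any function $\omega$ of lists is also regarded as a function of pairs, with the convention $L(vv)=\emptyset$. We put
\[
d_\omega(v):=\sum_{w\in V}\mu_w\,\omega(vw),\qquad \langle\omega\rangle:=\sum_{(v,w):\,v\ne w}\mu_v\mu_w\,\omega(vw).
\]
Writing $\partial_v$ for the derivative in $\mu_v$, we have $\partial_v\langle\omega\rangle=2d_\omega(v)-2\mu_v\,\omega(\emptyset)$. Let
\[
s(L):=|L|-1,\qquad g_t(L):=|L\cap t|-1,\qquad S:=\langle s\rangle,\qquad\gamma_t:=\langle g_t\rangle,
\]
and note that
\begin{equation}\label{eq:id}
g_{12}+g_{13}+g_{23}=2s-1 .
\end{equation}
For $\mu\equiv1$ we have $S=2E$ and $\gamma_t=2E_t$. For general $\mu$ we define $x,y,z$ and $\Phi$ with $S$ and $\gamma_t$ in place of $2E$ and $2E_t$, and we let $\kappa$ be the least weight of a set whose removal leaves a separated template. Expressions such as $S(U)$ and $\kappa(U)$ refer to the weighted template induced on $U\subseteq V$.

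\section{Exact bounds for rainbow triangles}

\subsection{Preliminary remarks}

The following rules hold in every Gallai template, also when some of the vertices named coincide. In each case a violation is a rainbow triangle. Here $t$ is a type and $k$ is the colour outside $t$.
\begin{itemize}
\item[(R1)] Let $uv$ be a $t$-edge. If $L(vw)$ meets $t$, then $L(uw)\subseteq t$. If $k\in L(vw)$, then $L(uw)\subseteq\{k\}$.
\item[(R2)] If $uv$ and $vw$ are bi-chromatic and $L(uv)\cup L(vw)=\{1,2,3\}$, then $uw$ is empty.
\item[(R3)] If $uv\in G_k$, then $g_t(uw)+g_t(vw)\le0$ for every $w$.
\end{itemize}

\begin{lemma}\label{lem:convex}
Let $x_1\ge x_2\ge x_3$, $x_2\ge y\ge0$ and $x_3\ge z\ge0$. Then
\[x_1^2+x_2^2+x_3^2\le(x_1+x_2+x_3-y-z)^2+y^2+z^2,\]
with equality only if $x_2=y$ and $x_3=z$.
\end{lemma}
\begin{proof}
Moving a positive amount to the largest coordinate strictly increases the sum of squares.
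\end{proof}

Call a non-negative vector $(x_{12},x_{13},x_{23})$ \emph{admissible} if $\gamma_t\le x_t^2$ for all $t$ and $S\le\sum_tx_t^2$. By Lemma~\ref{lem:convex},
\begin{equation}\label{eq:adm}
\Phi\le x_{12}+x_{13}+x_{23}\quad\text{for every admissible vector.}
\end{equation}

We also need a two-part version of the width. Fix a type $t$. Call a pair \emph{blue} if its list contains $t$, and \emph{red} if it is bi-chromatic and has the colour outside $t$. Rainbow edges are both red and blue. By (R2),
\begin{equation}\label{eq:star}
\text{if $uv$ is red and $vw$ is blue, then $uw$ is empty.}
\end{equation}
Let $\rr,\bb,\nn$ be the indicators of red, blue and empty pairs, and put $R:=\langle\rr\rangle$, $B:=\langle\bb\rangle$, $N:=\langle\nn\rangle$. Then $s=\rr+\bb-\nn$. Also $\gamma_t\le B-N$, and $\gamma_{t'}\le R-N$ for $t'\ne t$. Define
\[
\Psi_t:=\min\{p+q:\ p,q\ge0,\ R-N\le p^2,\ B-N\le q^2,\ S\le p^2+q^2\}.
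\]
Moving surplus to the larger coordinate as before, we find
\begin{equation}\label{eq:psi}
\Psi_t=\begin{cases}\sqrt{\max(R,B)}+\sqrt{\min(R,B)-N}&\text{if }\min(R,B)>N,\\ \sqrt{S^+}&\text{otherwise.}\end{cases}
\end{equation}

Let $f$ be one of $\sqrt{S^+}$, $\Psi_t$ and $\Phi$. It is continuous in $\mu$ and satisfies $0\le f\le4m$. We call $f$ \emph{stable} if there are $\eta_0,K>0$ such that $f\le m-\eta_0\kappa+K$ for all weighted templates. Throughout, $m'$ and $\kappa'$ denote the values of $m$ and $\kappa$ at a weighting $\mu'$.

\begin{lemma}\label{lem:critical}
If $f$ is not stable, then for every integer $k\ge2$ there is a weighted template with positive weights such that, with $\eta=1/k$,
\[
f(\mu)>m-\eta\kappa+k,\qquad\text{and}\qquad f(\mu')\le(m'/m)^{1-\eta}f(\mu)\ \text{ whenever }0\le\mu'\le\mu .
\]
\end{lemma}
\begin{proof}
Suppose that for some $k$ there is none. Take any weighted template with $f(\mu)>0$, and let $\mu'$ maximise $f(\mu')/(m')^{1-\eta}$ over non-zero $\mu'$ with $0\le\mu'\le\mu$. The maximum exists because the ratio tends to $0$ with $m'$. The restriction of $\mu'$ to its support has the second property, so it fails the first. Hence
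\[f(\mu)\le(m/m')^{1-\eta}f(\mu'),\qquad f(\mu')\le m'-\eta\kappa'+k .\]
If $m'\ge m/10$, then the weighted AM--GM inequality and $\kappa\le\kappa'+m-m'$ give
\[f(\mu)\le(1-\eta)m+\eta m'-\eta\kappa'+10k\le m-\eta\kappa+10k .\]
If $k^2\le m'<m/10$, then $f(\mu)\le(1+\eta)10^{-\eta}m\le(1-\eta)m$. If $m'<k^2$, then $f(\mu)\le4k^{2\eta}m^{1-\eta}\le(1-\eta)m+O_k(1)$. As $\kappa\le m$, it follows that $f$ is stable.
\end{proof}

We call the templates of Lemma~\ref{lem:critical}, as $k\to\infty$, a \emph{bad sequence} for $f$. Along it $m\to\infty$ and $f\ge(1-o(1))m$. No subsequence satisfies $f\le m-\eta_0\kappa+O(1)$ with a fixed $\eta_0>0$. The next lemma turns the second property into a degree condition.

\begin{lemma}\label{lem:degree}
Let $\mu$ be positive, let $\lambda>0$, and let $f$ be any function with $f(\mu')\le(m'/m)^\lambda f(\mu)$ for $0\le\mu'\le\mu$. Suppose that $f\ge\min_jf_j$ near $\mu$, where the finitely many $f_j$ are differentiable at $\mu$ and $f_j(\mu)=f(\mu)$. Then some convex combination $\bar f$ of the $f_j$ satisfies $\partial_v\bar f(\mu)\ge\lambda f(\mu)/m$ for all $v$.
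\end{lemma}
\begin{proof}
Let $\xi$ be a probability vector on $V$. Taking $\mu'=\mu-h\xi$ and letting $h\downarrow0$ gives $\max_j\nabla f_j(\mu)\cdot\xi\ge\lambda f(\mu)/m$. Now apply the minimax theorem.
\end{proof}

\subsection{Proof strategy}

We show in turn that $\sqrt{S^+}$, $\Psi_t$ and $\Phi$ are stable. The last of these statements contains Theorem~\ref{thm:stab}. In each case Lemma~\ref{lem:degree} bounds from below a certain weighted degree in a bad sequence. Averaging this degree over a mixed vertex and two of its neighbours shows that the template splits into simpler pieces. Ties between colour classes need care, because we then control only an unknown convex combination of degrees.

In a counterexample to Theorem~\ref{thm:exact}, stability leaves only boundedly many exceptional vertices. We distribute these among three classes so that each misplaced bi-chromatic edge is paid for, either by an empty pair or by an edge missing from a class.

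The proofs in~\cite{ADGMS,FMR} rest on a largest matching of bi-chromatic edges. We do not use such a matching, but the local rules above, and (R3) in particular, are used in those papers. Optimising vertex weights goes back to Motzkin and Straus~\cite{MS}, and deducing exact results from stability to Simonovits~\cite{Sim}. The observation that, under a degree condition, one bi-chromatic edge forces many appears in~\cite{FMRdeg}.

\subsection{The $\bH$-extremal region: two classes}

In this subsection a type $t$ is fixed, and with it the red and blue pairs.

\begin{lemma}\label{lem:cherry}
Suppose that some vertex meets both a red and a blue pair. Let $\omega=\rho\rr+\beta\bb-\nn$ with $\rho,\beta\ge0$, and let $0\le\sigma\le\frac12$. Then
\[
\min_v\frac{d_\omega(v)}m\le\max\left\{\frac{\rho+\beta-1}2,\ \ \frac\rho2+(\beta-\rho)\sigma,\ \ \rho-(1+\rho)\sigma,\ \ \frac{\beta-1}2+(1+\beta)\sigma\right\}.
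\]
\end{lemma}
\begin{proof}
Let $uv$ be red and $vu'$ blue, possibly with $u=u'$. It suffices to bound
\[(\tfrac12-\sigma)\omega(uw)+\tfrac12\omega(vw)+\sigma\omega(u'w)\]
for each $w$, which we do using~\eqref{eq:star}. If $vw$ is empty, we get the first term. We get it also if $vw$ is both red and blue, as $uw$ and $u'w$ are then empty. If $vw$ has exactly one colour, then $uw$ is not blue and $u'w$ is not red, giving the second term. If $vw$ is red only, then $u'w$ is empty and $uw$ is not blue, giving the third. If $vw$ is blue only, then $uw$ is empty and $u'w$ is not red, giving the fourth.
\end{proof}

\begin{proposition}\label{prop:one}
The function $\sqrt{S^+}$ is stable.
\end{proposition}
\begin{proof}
In a bad sequence, Lemma~\ref{lem:degree} gives $d_s(v)\ge(1-o(1))m$ for all $v$. For $\rho=\beta=1$ and $\sigma=\frac14$, all four terms in Lemma~\ref{lem:cherry} equal $\frac12$. So, for every choice of $t$, no vertex meets both red and blue. The template is therefore separated. Thus $\kappa=0$ and $S\le m^2$, a contradiction.
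\end{proof}

The next lemma deals with the tie $R=B$.

\begin{lemma}\label{lem:tie}
Every weighted template satisfies $2\min(R,B)-N\le\frac12m^2+m$.
\end{lemma}
\begin{proof}
Let $f:=2\min(R,B)-N-\sum_v\mu_v^2$. By homogeneity it suffices to show that $f\le\frac12$ when $m=1$. Suppose that the maximum of $f$ subject to $m=1$ exceeds $\frac12$, and restrict to the support of a maximiser. Both red and blue pairs are present. Lemma~\ref{lem:degree}, with $\lambda=2$, gives $\zeta\in[-1,1]$ such that $d_\omega(v)>\frac12$ for all $v$, where
\[\omega=(1+\zeta)\rr+(1-\zeta)\bb-\nn .\]
We shall use only~\eqref{eq:star}, which is symmetric in red and blue, so we may assume $\zeta\ge0$.

Let $uv$ be blue. If one of $uw,vw$ is red, the other is empty. Hence $\omega(uw)+\omega(vw)\le\max\{1,2(1-\zeta)\}$ for all $w$, which forces $\zeta<\frac12$. With $\sigma=(2+3\zeta)/8$, the four terms in Lemma~\ref{lem:cherry} are
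\[\tfrac12,\qquad\tfrac12-\tfrac34\zeta^2,\qquad\tfrac12-\tfrac38\zeta^2,\qquad\tfrac12-\tfrac38\zeta^2 .\]
So no vertex meets both red and blue. By the degree condition, the vertices meeting red pairs have weight more than $\frac1{2(1+\zeta)}$, and those meeting blue pairs have weight more than $\frac1{2(1-\zeta)}$. These sets are disjoint and the two bounds sum to at least $1$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:two}
The function $\Psi_t$ is stable.
\end{proposition}
\begin{proof}
Take a bad sequence, and put $p:=\sqrt{\max(R,B)}$ and $q:=\sqrt{(\min(R,B)-N)^+}$. By~\eqref{eq:psi} we have $\Psi_t\le\sqrt{S^+}+q$, so Proposition~\ref{prop:one} forces $q\to\infty$. Thus $\Psi_t=p+q\ge(1-o(1))m$.

\begin{claim}
Eventually no vertex meets both a red and a blue pair.
\end{claim}
\begin{proof}
Suppose otherwise along a subsequence. The argument is symmetric in red and blue, so assume $R\ge B$. We first show that $p-q=o(m)$.

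If $R=B$, then Lemma~\ref{lem:tie} gives $p^2+q^2\le\frac12m^2+m$. Hence $(p-q)^2=2(p^2+q^2)-(p+q)^2=o(m^2)$.

If $R>B$, put $\rho:=q/p\le1$ and $\omega:=\rho\rr+\bb-\nn$. Then $q\,\partial_v\Psi_t=d_\omega(v)+\mu_v$. As $q\to\infty$, Lemma~\ref{lem:degree} gives
\[d_\omega(v)\ge(1-o(1))q\ge(1-o(1))\frac{\rho}{1+\rho}\,m\qquad\text{for all }v.\]
Lemma~\ref{lem:cherry}, with $\beta=1$ and $\sigma=\rho/4$, gives $\min_vd_\omega(v)\le\rho(3-\rho)m/4$. Therefore $4-(1-\rho)^2=(1+\rho)(3-\rho)\ge4-o(1)$, and again $p-q=o(m)$.

Consequently $N\le p^2-q^2=o(m^2)$. Moreover, each of the one or two smooth branches of~\eqref{eq:psi} that are active at $\mu$ has partial derivatives $(d_s(v)+o(m))/p$. Lemma~\ref{lem:degree} now gives $d_s(v)\ge(\frac12-o(1))m$ for all $v$. By~\eqref{eq:star} we have $d_\rr(v)d_\bb(v)\le N+m=o(m^2)$. So, uniformly in $v$,
\[
(\tfrac12-o(1))m+d_\nn(v)\le\max\{d_\rr(v),d_\bb(v)\}\le m-d_\nn(v).
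\]
In particular $d_\nn(v)\le(\frac14+o(1))m$ for all $v$. Now let $v$ meet both red and blue, with, say, $d_\rr(v)\ge(\frac12-o(1))m$. By~\eqref{eq:star}, a blue neighbour $u$ of $v$ has $d_\nn(u)\ge d_\rr(v)$, a contradiction.
\end{proof}

Let $Q$ be the set of vertices meeting blue pairs, and let $P:=V\setminus Q$. By the claim, every bi-chromatic edge meeting $Q$ is a $t$-edge inside $Q$. Hence $\kappa=\kappa(P)$, and the pair $(\sqrt{S(P)^+},\mu(Q))$ satisfies the constraints defining $\Psi_t$. Proposition~\ref{prop:one}, applied to $P$, gives $\Psi_t\le m-\eta_0\kappa+O(1)$. This is impossible in a bad sequence.
\end{proof}

\subsection{The $\bF$-extremal region: three classes}

The following lemma splits off the largest class.

\begin{lemma}\label{lem:split}
Consider a weighted template with $m=1$ and $G_1\cap G_3\ne\emptyset$. Let $\omega=s+\alpha g_{13}+\beta g_{23}$ with $0\le\alpha\le\beta$, and put
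\[X:=\min_vd_\omega(v),\qquad Y:=\frac X{1+\alpha},\qquad Z:=\frac X{1+\beta}.\]
If $X\ge0.52$ and $X+Y+Z\ge0.99$, then there is no rainbow edge, and no vertex of a $12$-edge is mixed.
\end{lemma}
\begin{proof}
Suppose $uv$ is rainbow. Then (R3) applies to all three types, and~\eqref{eq:id} gives $\omega(uw)+\omega(vw)\le s(uw)+s(vw)\le1$ for all $w$. This contradicts $X>\frac12$. So there is no rainbow edge, and the relevant values of $\omega$ are
\[
\begin{array}{c|ccccccc}
L&\emptyset&1&2&3&12&13&23\\\hline
\omega&-(1+\alpha+\beta)&-\beta&-\alpha&0&1&1+\alpha&1+\beta
\end{array}
\]
Let $uv$ be a $t$-edge, and suppose that exactly $j$ of the pairs $uw,vw$ are $t$-edges. By (R2), both $s(uw)+s(vw)$ and $g_t(uw)+g_t(vw)$ are at most $j$. Rule (R3) applies to the other two types. Therefore
\begin{equation}\label{eq:digon}
\omega(uw)+\omega(vw)\le j\,\omega(t).
\end{equation}
Applying this to a $13$-edge and summing over $w$, we see that the set $Q$ of vertices meeting $13$-edges has $\mu(Q)\ge Y$.

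\medskip\noindent\textbf{Step 1: no $12$-edge meets a $13$-edge.} Suppose $L(uv)=12$ and $L(vu')=13$. Put $\sigma:=\frac1{2(2+\alpha+\beta)}\le\frac14$. Rule (R1) gives the following upper bounds on $(\frac12-\sigma)\omega(uw)+\frac12\omega(vw)+\sigma\omega(u'w)$.
\[
\begin{array}{c|c|c|c}
L(vw)&L(uw)\text{ lies in}&L(u'w)\text{ lies in}&\text{bound}\\\hline
\emptyset&\text{any type}&\text{any type}&0\\
1&12&13&1/2+\sigma\alpha-\beta/2\\
2&12&2&1/2-\sigma\\
3&3&13&\sigma(1+\alpha)\\
12&12&\emptyset&1/2\\
13&\emptyset&13&1/2+\sigma\alpha-\beta/2\\
23&\emptyset&\emptyset&0
\end{array}
\]
Each bound is at most $\frac12$, contradicting $X>\frac12$.

\medskip\noindent\textbf{Step 2: no $12$-edge meets a $23$-edge.} Suppose $L(uv)=12$ and $L(vu')=23$. Put $\sigma:=\min\{1,\frac{1+\alpha}2\}$ and
\[h(w):=\omega(uw)+\omega(vw)+\frac\sigma{1+\beta}\,\omega(u'w),\qquad\text{so that}\qquad\sum_w\mu_wh(w)\ge2X+\sigma Z .\]
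If neither $uw$ nor $vw$ is a $12$-edge, then $h(w)\le\sigma$ by~\eqref{eq:digon}. By Step 1 this covers every $w\in Q$. If $vw$ is a $12$-edge, then $u'w$ is empty and $h(w)\le2-\sigma$. If $uw$ is a $12$-edge and $vw$ is not, then $L(vw)$ is $\emptyset$, $1$ or $2$, and $h(w)\le1-\alpha+\sigma\le2-\sigma$. Hence
\[2X+\sigma Z\le2-\sigma-(2-2\sigma)Y .\]
This is impossible if $\sigma=1$. Otherwise $\sigma\ge\frac12$ and $2\sigma Y=X$, and we obtain $X\le\frac34$ and $X+2Y+\sigma(1+Z)\le2$. Using $1+Z\ge1.99-X-Y$ and then AM--GM,
\[2\ge\frac X2+2Y+\sigma(1.99-X)\ge\frac X2+2\sqrt{X(1.99-X)} .\]
The right-hand side increases on $[0.52,0.75]$. At $X=0.52$ it exceeds $0.26+2\cdot0.87=2$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:three}
The function $\Phi$ is stable. In particular, Theorem~\ref{thm:stab} holds.
\end{proposition}
\begin{proof}
Take a bad sequence, and label the colours so that $\gamma_{12}\ge\gamma_{13}\ge\gamma_{23}$. If $(p,q)$ attains $\Psi_{13}$, then $p,q\ge y$ and $(p,q,z)$ is admissible. Thus $2y\le\Psi_{13}$ and $\Phi\le\Psi_{13}+z$. By Proposition~\ref{prop:two}, we have $y\le m/2+O(1)$ and $z\to\infty$. By~\eqref{eq:id},
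\begin{equation}\label{eq:S}
2S=\langle1\rangle+\gamma_{12}+\gamma_{13}+\gamma_{23}\ge m^2-m+2y^2+z^2 .
\end{equation}
So $2x^2\ge m^2-m-z^2\ge(\frac34-o(1))m^2$. In particular, eventually $x>y$ and $S=x^2+y^2+z^2$.

We claim that eventually $S\ge0.53m^2$. Suppose not, and put $r:=(y+z)/m$. Since $2y^2+z^2\ge\frac34(y+z)^2$, inequality~\eqref{eq:S} gives $r^2\le0.08+o(1)$. But then
\[\Phi/m\le r+\sqrt{0.53-r^2/2}\le\sqrt{0.08}+0.7+o(1)<0.99,\]
as the middle expression increases with $r$ in this range. This contradicts $\Phi\ge(1-o(1))m$.

Call a type $T$ \emph{top} if $\gamma_T=\gamma_{12}$. At each point near $\mu$, the function $\Phi$ agrees with one of
\[f_T:=\Bigl(S-\sum_{t\ne T}\gamma_t\Bigr)^{1/2}+\sum_{t\ne T}\gamma_t^{1/2},\qquad T\text{ top},\]
and at $\mu$ it agrees with all of them. Put $\omega_T:=s/x+\sum_{t\ne T}(\gamma_t^{-1/2}-x^{-1})g_t$. Then $\partial_vf_T=d_{\omega_T}(v)+O(1/z)$ and $\langle\omega_T\rangle=\Phi$. By Lemma~\ref{lem:degree}, some convex combination $\omega_0=s/x+\sum_t\theta_tg_t$ of the $\omega_T$ satisfies
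\begin{equation}\label{eq:reg}
m\,d_{\omega_0}(v)\ge(1-o(1))\langle\omega_0\rangle\qquad\text{for all }v.
\end{equation}
Top types have $0\le\theta_t\le\frac1y-\frac1x$, and the other types have $\theta_t\ge\frac1y-\frac1x$. After permuting the top types, we may therefore assume also that $\theta_{12}\le\theta_{13}\le\theta_{23}$. By~\eqref{eq:id},
\[\omega:=\frac{\omega_0+\theta_{12}}{x^{-1}+2\theta_{12}}=s+\alpha g_{13}+\beta g_{23}\qquad\text{for some }0\le\alpha\le\beta .\]
Inequality~\eqref{eq:reg} survives adding a non-negative constant to $\omega_0$ and rescaling, so it holds for $\omega$. Now $\langle\omega\rangle=x^2+(1+\alpha)y^2+(1+\beta)z^2\ge S$, and by Cauchy--Schwarz
\[\Bigl(1+\frac1{1+\alpha}+\frac1{1+\beta}\Bigr)\langle\omega\rangle\ge\Phi^2\ge(1-o(1))m^2 .\]
For the weighting $\mu/m$ this gives $X\ge0.53-o(1)$ and $X+Y+Z\ge1-o(1)$. Also $G_1\cap G_3\neq\emptyset$, since $\gamma_{13}>0$. So Lemma~\ref{lem:split} applies.

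Let $A$ be the set of vertices meeting $12$-edges, and let $U:=V\setminus A$. Every bi-chromatic edge meeting $A$ is a $12$-edge inside $A$, so $\kappa=\kappa(U)$. If $(p,q)$ attains $\Psi_{13}(U)$, then $(\mu(A),q,p)$ is admissible. By~\eqref{eq:adm} and Proposition~\ref{prop:two},
\[\Phi\le\mu(A)+\Psi_{13}(U)\le m-\eta_0\kappa+O(1),\]
which is impossible in a bad sequence.
\end{proof}

\subsection{Removing the error term: proof of Theorem~\ref{thm:exact}}

From now on $\mu\equiv1$, and $e_\emptyset$ is the number of empty pairs of distinct vertices. Given a partition $V=V_{12}\sqcup V_{13}\sqcup V_{23}$, call a bi-chromatic edge \emph{misplaced} unless, for some $t$, it is a $t$-edge inside $V_t$. Let $I$ be the number of misplaced edges, and let $M_t$ be the number of pairs in $V_t$ that are not $t$-edges. Then
\begin{equation}\label{eq:count}
E_t\le\binom{|V_t|}2-M_t+I-e_\emptyset,\qquad E\le\sum_t\left(\binom{|V_t|}2-M_t\right)+2I-e_\emptyset .
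\end{equation}
If there is no rainbow edge, $2I$ may be replaced by $I$.

Suppose that the theorem is false, and take a sequence of counterexamples with $E_{13}\to\infty$. We pass to subsequences freely. Call a triple $(n_t)$ of non-negative integers with sum $n$ \emph{good} if $E_t\le\binom{n_t}2$ for all $t$ and $E<\sum_t\binom{n_t}2$. Since $E_{12}\ge E_{13}\ge E_{23}$, a good triple stays good when sorted into decreasing order. So our counterexamples have no good triple.

They also have a mixed vertex. Indeed, a separated template has a partition with $I=0$. By~\eqref{eq:count}, either the part sizes form a good triple or $\G$ is a block template with these blocks, and the theorem holds in both cases.

\begin{claim}\label{cl:core}
There is a partition $V=X\sqcup P_{12}\sqcup P_{13}\sqcup P_{23}$ with the following properties.
\begin{enumerate}[(i)]
\item $|X|=O(1)$, and each bi-chromatic edge avoiding $X$ is a $t$-edge inside $P_t$ for some $t$.
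\item Each vertex of $P_t$ sends at least $0.8|P_t|$ $t$-edges to $P_t$.
\item $|P_{12}|,|P_{13}|\to\infty$, and either $|P_{23}|\to\infty$ or $P_{23}=\emptyset$.
\end{enumerate}
\end{claim}
\begin{proof}
By~\eqref{eq:kssv} and~\eqref{eq:x} we have $2E_{12}\le x^2$. If $\Phi\le n-6$, then $n_{13}=\lceil y\rceil+1$, $n_{23}=\lceil z\rceil+1$ and $n_{12}=n-n_{13}-n_{23}>x+2$ would form a good triple. So $\Phi>n-6$. By Theorem~\ref{thm:stab}, there is a partition $V=X_0\sqcup Q_{12}\sqcup Q_{13}\sqcup Q_{23}$ satisfying (i).

Call a vertex of $Q_t$ \emph{poor} if it sends fewer than $0.9|Q_t|$ $t$-edges to $Q_t$. Let $\ell_t$ be the number of poor vertices in $Q_t$, and put $\ell:=\sum_t\ell_t$ and $q_t:=|Q_t|-\ell_t/20$. Twice the number of $t$-edges in $Q_t$ is at most $|Q_t|^2-0.1\ell_t|Q_t|\le q_t^2$.

Let $v\in X_0$ and $t'\ne t$. We claim that $\sum_{u\in Q_{t'}}g_t(vu)\le\ell$. This is clear if all positive terms come from poor vertices. Otherwise (R2) shows that at least $0.9|Q_{t'}|$ of the pairs $vu$ are empty, and the sum is negative. It follows that
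\[\gamma_t\le q_t^2+O(q_t+\ell+1),\qquad S\le\sum_tq_t^2+O(n).\]
As $\sum_tq_t\ge0.95n-O(1)$, the vector $(q_t+K'\sqrt{\ell+1})_t$ is admissible for a suitable constant $K'$. By~\eqref{eq:adm}, $n-6\le n-\ell/20+3K'\sqrt{\ell+1}$, so $\ell=O(1)$.

Since $\gamma_{12}\ge\gamma_{13}\to\infty$, we also get $|Q_{12}|,|Q_{13}|\to\infty$. Now add to $X_0$ all poor vertices, and all of $Q_{23}$ if its size is bounded.
\end{proof}

\begin{claim}
$e_\emptyset=O(1)$.
\end{claim}
\begin{proof}
Add each $v\in X$ to a class $P_t$ to which it sends the most $t$-edges. Apart from the $O(1)$ edges inside $X$, misplaced edges are of two kinds.

First, $v\in X$ may send to $P_t$ a bi-chromatic edge that is not a $t$-edge. By (R2), at least $0.8|P_t|$ pairs from $v$ to $P_t$ are then empty. So there are at most $e_\emptyset/4$ edges of this kind in total.

Second, $v\in X$ may send $q$ $t$-edges to $P_t$ although it was added to another class $P_{t'}$. It then sends at least $q$ $t'$-edges to $P_{t'}$, and (R2) gives $q^2\le e_\emptyset$.

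Thus $I\le e_\emptyset/4+O(\sqrt{e_\emptyset}+1)$. If $e_\emptyset$ were unbounded, then~\eqref{eq:count} would give a good triple.
\end{proof}

A mixed vertex $v$ has bi-chromatic edges $vu,vu'$, possibly equal, whose lists cover all three colours. By (R2), each further bi-chromatic neighbour of $v$ forms an empty pair with $u$ or $u'$. So $v$ meets at most $e_\emptyset+2$ bi-chromatic edges.

Let $D$ be the set of vertices meeting at most $e_\emptyset+|X|+2$ bi-chromatic edges, and let $k:=|D|$. Then $D$ contains all mixed vertices, and eventually $D\subseteq X$. So $1\le k=O(1)$. A vertex outside $D$ is not mixed, and it sends a bi-chromatic edge to some $P_t$. This edge is a $t$-edge, since no vertex of $P_t$ is mixed. Hence $V\setminus D=W_{12}\sqcup W_{13}\sqcup W_{23}$, where $W_t\supseteq P_t$ consists of the vertices outside $D$ that meet $t$-edges, and $W_t$ is empty if $P_t$ is.

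However we distribute $D$ among these three classes, all misplaced edges meet $D$, so $I=O(1)$. If a non-empty class $W_t$ receives a vertex of $D$, then $M_t\to\infty$. In that case~\eqref{eq:count} gives
\begin{equation}\label{eq:slack}
E_t\le\binom{|V_t|}2\qquad\text{and}\qquad E<\sum_{t'}\binom{|V_{t'}|}2 .
\end{equation}
Call $t$ \emph{needy} if $E_t>\binom{|W_t|}2$. By~\eqref{eq:id},
\[\sum_tE_t=2E-\binom n2\le2\sum_t\binom{|W_t|}2-\binom n2+O(1)<\sum_t\binom{|W_t|}2,\]
because $|W_{12}||W_{13}|\to\infty$. So at most two types are needy.

\medskip\noindent\textbf{Case 1: $k=1$.} There is no rainbow edge, since both its ends would be mixed. Add the mixed vertex $v$ to a class $W_t$ to which it sends a $t$-edge $vu$. By (R2), the other end of every misplaced edge forms an empty pair with $u$. So $I\le e_\emptyset$, and~\eqref{eq:count} and~\eqref{eq:slack} give a good triple.

\medskip\noindent\textbf{Case 2: $k\ge2$, and $W_t\ne\emptyset$ for every needy $t$.} Give one vertex of $D$ to each needy class, and the remaining vertices to $W_{12}$. By~\eqref{eq:slack} we obtain a good triple.

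\medskip\noindent\textbf{Case 3: $k\ge2$, $W_{23}=\emptyset$ and $E_{23}>0$.} At most one of $12$ and $13$ is needy. If $E_{23}\le\binom{k-1}2$, give one vertex of $D$ to $W_{12}$ or $W_{13}$, choosing the needy class if there is one. Letting the other $k-1$ vertices form $V_{23}$, we get a good triple. So we must have
\begin{equation}\label{eq:last}
E_{23}\ge\binom{k-1}2+1 .
\end{equation}
All pairs of $G_2\cap G_3$ lie inside $D$. Suppose there is no rainbow edge, and let $v$ be mixed. Then $v$ has a bi-chromatic edge $vu$ of type other than $23$, and $u$ forms an empty pair with every $23$-neighbour of $v$. So the $23$-edges at $v$ number at most $e_\emptyset$, whence $E_{23}\le\binom{k-1}2$. This contradicts~\eqref{eq:last}.

There is therefore a rainbow edge $uv$. By (R3), the other pairs meeting $\{u,v\}$ contribute at most $0$ to $E_{23}$, so $E_{23}\le1+\binom{k-2}2$. With~\eqref{eq:last}, this gives $k=2$ and $E_{23}=1$, and hence $e_\emptyset=0$. By (R2), no other bi-chromatic edge meets $D=\{u,v\}$. Now $\epsilon=1$, and the sizes of $W_{12},W_{13},D$, in decreasing order, satisfy~\eqref{eq:exact}.

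\medskip In every case we have a contradiction, and Theorem~\ref{thm:exact} follows.\qed

\subsection{Putting it together: proofs of the corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:unique}]
Let $(a_0,b_0,c_0)$ be $(a,b,c)$ in the $\bF$-case and $(a,b+c,0)$ in the $\bH$-case. As $\J$ is ordered, $a_0\ge b_0\ge c_0$. We have $E_{13}(\J)=\binom{b_0}2$ and $E(\J)=\binom{a_0}2+\binom{b_0}2+\binom{c_0}2$. In the $\bF$-case we also have $E_{23}(\J)=\binom{c_0}2\ge3$.

Suppose that $\G$ is Gallai. Sorting its colours preserves the hypothesis, so assume that it is ordered. Let $a_1\ge b_1\ge c_1$ be given by Theorem~\ref{thm:exact}. Then $b_1\ge b_0$ and $c_1\ge c_0$. If $\epsilon=1$, we are in the $\bH$-case and $c_1\ge2$. Lemma~\ref{lem:convex} then gives $E(\G)\le\binom{a_0-2}2+\binom{b_0}2+2<E(\J)$, which is false. So $\epsilon=0$, and by the same lemma
\[E(\J)\le E(\G)\le\binom{a_1}2+\binom{b_1}2+\binom{c_1}2\le E(\J).\]
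Equality holds throughout. Thus $|G_i|=|J_i|$ for all $i$, and $\G$ is a block template with blocks of sizes $a_0,b_0,c_0$. Let $A$ be a block of size $a_0$.

In the $\bF$-case, the colour missing from $A$ has at least $|J_3|=\binom n2-\binom{a_0}2$ edges. It therefore appears on every pair not inside $A$, and $\G$ is equivalent to $\J$.

In the $\bH$-case, the two non-empty blocks have types $12$ and $13$, since $E_{12}\ge E_{13}>0$. If $A$ has type $13$, then $|G_3|\ge\binom{a_0}2=|G_2|$, so $|G_2|=|G_3|$ and we may swap colours $2$ and $3$. So let $A$ have type $12$. As $|G_2|=\binom{a_0}2$, each pair between the blocks has colour $1$ or $3$. By (R1), each vertex outside $A$ sends the same colour to all of $A$. Hence $\G$ is an $\bH$-template, and its parameters are determined by $a_0$ and $|G_3|$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:stab}]
It suffices to consider sequences with $n\to\infty$, $\G$ ordered and $|G_i|\ge|J_i|-o(n^2)$. We may assume that all the normalised quantities below converge. Let $x_0\ge y_0\ge z_0$ be the limiting relative block sizes of $\J$. The limit $(x_1,x_2,x_3)$ of $(x,y,z)/n$ for $\G$ is a decreasing triple satisfying
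\begin{equation}\label{eq:lim}
x_2\ge y_0,\qquad x_3\ge z_0,\qquad x_1^2+x_2^2+x_3^2\ge x_0^2+y_0^2+z_0^2 .
\end{equation}
By Lemma~\ref{lem:convex}, $\Phi(\G)\ge n-o(n)$. So $\kappa(\G)=o(n)$ by Theorem~\ref{thm:stab}, and some partition has $I=o(n^2)$.

By~\eqref{eq:count}, the sorted limiting relative sizes of its parts also satisfy~\eqref{eq:lim}. They sum to $1$, so by Lemma~\ref{lem:convex} they equal $(x_0,y_0,z_0)$. Using~\eqref{eq:count} again, we see that $e_\emptyset$ and all $M_t$ are $o(n^2)$, and that $|G_i|=|J_i|+o(n^2)$ for all $i$. Let $A$ be the largest part.

In the $\bF$-case, the colour outside the type of $A$ must cover all but $o(n^2)$ of the pairs not inside $A$, and we are done. In the $\bH$-case with $y_0=0$, both templates are within $o(n^2)$ pairs of $(K_n,K_n,\emptyset)$. In the $\bH$-case with $y_0>0$, the two parts of linear size have types $12$ and $13$. As in the previous proof, we may take $A$ to have type $12$, and then colour $2$ has $o(n^2)$ edges not inside $A$. Suppose that a vertex outside $A$ sends only colour $1$ to $q_1$ vertices of $A$, and only colour $3$ to $q_3$ vertices of $A$. By (R1), $q_1q_3\le M_{12}=o(n^2)$. So changing $o(n^2)$ lists produces an $\bH$-template, and the value of $|G_3|$ shows that its parameters are within $o(n)$ of those of $\J$.
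\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:prod}]
Let $\G$ be an ordered Gallai template maximising the product. Write $m_i:=|G_i|$ and $M:=\binom n2$. Comparison with $\bH(a,n-a,0)$ for $a=\lceil0.79n\rceil$ gives $m_1m_2m_3>0.1567M^3$ for large $n$. If $E_{13}<K$, the product would be at most $(\frac4{27}+o(1))M^3$. So Theorem~\ref{thm:exact} applies. Let $a,b,c$ be as in that theorem, and put $r:=a/n$.

We first locate $r$. By AM--GM, $m_1+m_2+m_3\ge1.617M$. Hence $0.617\le\min\{r,\ r^2+(1-r)^2\}+o(1)$, which gives $r>0.74$. The bounds on $E_{13}$ and $E_{23}$ give $m_1+m_2+2m_3\le(2+(1-r)^2+o(1))M$. So by AM--GM again,
\[0.1567\le\frac12\left(\frac{2+(1-r)^2}3\right)^3+o(1),\]
which gives $r<0.808$.

Put $k_1:=\binom a2+\binom b2+\epsilon$, $k_2:=\binom a2+\binom c2$ and $k_3:=M-\binom a2$. The bounds on $r$ imply $k_3<k_2\le k_1<2k_3$. The last three inequalities in~\eqref{eq:exact} read
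\[m_1+m_3\le k_1+k_3,\qquad m_2+m_3\le k_2+k_3,\qquad m_1+m_2+m_3\le k_1+k_2+k_3 .\]
Multiply them by the positive numbers $\frac1{k_3}-\frac1{k_2}$, $\frac1{k_3}-\frac1{k_1}$ and $\frac1{k_1}+\frac1{k_2}-\frac1{k_3}$ respectively, and add. The result is $\sum_im_i/k_i\le3$. So $m_1m_2m_3\le k_1k_2k_3$, with equality only if $m_i=k_i$ for all $i$.

If $c\ge1$, then, since $a\ge b\ge c$ and $b$ is large,
\[\left(\binom a2+\binom{b+c}2\right)\binom a2-k_1k_2=bc\binom a2-\binom b2\binom c2-\epsilon k_2>0 .\]
Thus $\bH(a,n-a,0)$ would have a larger product than $\G$. Hence $c=0$ and $\epsilon=0$, and the $k_i$ are the sizes of the colour classes of $\bH(a,n-a,0)$. By maximality, $m_i=k_i$ for all $i$. Corollary~\ref{cor:unique} now shows that $\G$ is equivalent to $\bH(a,n-a,0)$.
\end{proof}

\end{document}
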